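\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcr}{\mathcal R}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\one}{\mathbf 1}
\newcommand{\msca}{\operatorname{m}_{sc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Multiplicities of resonances in even dimensions]
{Multiplicities of resonances in even dimensions: a short proof,
and a counterexample}
\author{Claude}
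\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christiansen and Hislop which
relates the poles of the resolvent to those of the scattering matrix for
black box operators in even dimensions. The proof compares the two
multiplicities directly at any point of the logarithmic cover, and uses
no perturbation theory. We also revisit their theorem on purely imaginary
resonances for potentials of fixed sign. Its assertion for $V\geq0$ is
correct, but its bound for $V\leq0$ is false. We give a counterexample
and prove a substitute.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two theorems of Christiansen and Hislop \cite{CH} on
Euclidean scattering in even dimensions. One, \cite[Theorem 4.5]{CH},
compares resolvent resonances with scattering resonances. We prove it, in
a sharper form, by an argument of about a page. The other,
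\cite[Theorem 1.1]{CH}, is about purely imaginary resonances. It cannot
be proved as stated, because half of it is false.

Throughout, $d\geq2$ is even and $\Lambda$ is the logarithmic cover of
$\C\setminus\{0\}$, with sheets
$\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\}$ and conjugation
$\ol=|\lambda|e^{-i\arg\lambda}$. Let $P$ be a self-adjoint black box
operator, equal to $-\Delta$ outside a bounded set $U$. Denote by
$R(\lambda)$ the continuation of $(P-\lambda^2)^{-1}$ from $\Lambda_0$ to
$\Lambda$, and by $S(\lambda)$ the scattering matrix. For
$\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\overline U$, put
\[
\mu_R(\lambda_0)=\rank\Res_{\lambda_0}R,\qquad
\mu_{(1-\chi)R}(\lambda_0)=\rank\Res_{\lambda_0}(1-\chi)R .
\]
Let $\mu_S(\lambda_0)$ be the Gohberg--Sigal multiplicity of $\lambda_0$
as a pole of $S$, recalled in Section \ref{s:degree}. Let
$\msca(\det S,\lambda_0)$ be the order of vanishing of $\det S$, negative
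at a pole. Finally, let $\mce(z)$ be the space of compactly supported
elements of $\ker(P-z)$.

\begin{thm}\label{t:mult}
For every $\lambda_0\in\Lambda$,
\begin{equation}\label{e:exact}
\mu_R(\lambda_0)=\mu_S(\lambda_0)+\dim\mce(\lambda_0^2).
\end{equation}
Moreover,
\begin{equation}\label{e:diff}
\begin{split}
\mu_R(\lambda_0)-\mu_R(\ol_0)
&=\mu_{(1-\chi)R}(\lambda_0)-\mu_{(1-\chi)R}(\ol_0)\\
&=\mu_S(\lambda_0)-\mu_S(\ol_0)=-\msca(\det S,\lambda_0).
\end{split}
\end{equation}
\end{thm}

The identities \eqref{e:diff} are \cite[Theorem 4.5]{CH}. For earlier
results in odd dimensions or near the physical sheet see
\cite{ST,PZ,N} and \cite[Section 4.4]{DZ}. The proof in \cite{CH} first
treats simple poles, using Bessel asymptotics and identities which link
the sheets of $\Lambda$. It then deforms $P$ to an operator with only
simple resonances. That step follows Borthwick and Perry \cite{BP}, and
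rests on Agmon's perturbation theory \cite{A} and ideas of Klopp and
Zworski \cite{KZ}. In hyperbolic settings there are proofs without
deformation, due to Guillop\'e and Zworski \cite{GZ} and Guillarmou
\cite{G}. Guillarmou proves two opposite inequalities, using Jordan forms
and the relation between the resolvents at $\lambda$ and $n-\lambda$.

We use none of these tools. The scattering matrix is the resolvent with
a far field operator on each side. We show that the far field operator on
the left cannot cancel a pole, and we remove the one on the right by
taking adjoints. This pattern is borrowed from linear systems theory,
where an observable and controllable realization has dimension equal to
the McMillan degree \cite{K}.

For the second theorem, let $V\in L^\infty(\R^d;\R)$ have compact
support, and let $N_V$ be the number of negative eigenvalues of
$H_V=-\Delta+V$. The \emph{purely imaginary} points of $\Lambda_m$ are
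$e^{i\pi(m+1/2)}\sigma$, $\sigma>0$. In odd dimensions, potentials of
fixed sign produce many purely imaginary resonances \cite{LP,Va}.
Theorem 1.1 of \cite{CH} asserts that in even dimensions there are none
if $V\geq0$, and at most $N_V$ on each nonphysical sheet if $V\leq0$.

\begin{thm}\label{t:sign}
\begin{enumerate}
\item[(a)] If $V\geq0$, then $H_V$ has no purely imaginary resonances.
\item[(b)] If $V\leq0$, the number of linearly independent resonant
states at $e^{i\pi(m+1/2)}\sigma$ is at most the number of eigenvalues of
$H_V$ in $(-\infty,-\sigma^2]$. In particular, there are no purely
imaginary resonances if $N_V=0$.
\item[(c)] Let $d\geq4$. For every sufficiently large $|m|$ there is a
bounded, compactly supported $V\leq0$ such that $N_V=1$ and $H_V$ has at
least two distinct purely imaginary resonances on $\Lambda_m$.
\end{enumerate}
\end{thm}

Part (a) and its three-line proof are from \cite{CH}. Part (b) is what
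the same argument gives when $V\leq0$. Vodev \cite{V1,V2} showed that
each region $\{|\lambda|\leq r,\ |\arg\lambda|\leq r\}$ contains finitely
many resonances, so (b) still implies that each sheet has finitely many
purely imaginary ones. Part (c) disproves the bound $N_V$. We do not
decide whether that bound holds when $d=2$ or when $|m|$ is small.

Sections \ref{s:bb} and \ref{s:degree} collect standard facts, and
Theorem \ref{t:mult} is proved in Section \ref{s:proof}. Section
\ref{s:sign}, which is independent of these, proves Theorem \ref{t:sign}.

\section{Black box operators and their scattering matrices}\label{s:bb}

We work under the hypotheses of Sj\"ostrand and Zworski \cite{SZ}, as in
\cite{CH}. The operator $P$ is self-adjoint and bounded below on
$\mch=\mch_U\oplus L^2(\R^d\setminus U)$. Its domain $\mcd$ restricts
into $H^2(\R^d\setminus U)$ and contains the $H^2$ functions which vanish
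near $U$. Outside $U$ we have $Pu=-\Delta u$, and $\one_U(P+i)^{-1}$ is
compact. By \cite[Theorem 1.1]{SZ},
$R(\lambda):\mch_{\rm comp}\to\mcd_{\rm loc}$ is meromorphic on
$\Lambda$, with principal parts of finite rank. The free resolvent
$R_0(\lambda)$ is holomorphic on $\Lambda$.

Fix a ball $B_0\supset\overline U$. Elements of $\mce(z)$ are real
analytic outside $\overline U$, so they vanish outside $B_0$. Choose real
$\chi_1,\chi_2\in C_c^\infty(\R^d)$ with $\chi_1=1$ near $\overline{B_0}$
and $\chi_2=1$ near $\supp\chi_1$. Take any $a$ with
$\supp\chi_2\subset\{|x|<a\}$, and let $\one_a$ be the projection onto
$\mch_a=\mch_U\oplus L^2(\{|x|<a\}\setminus U)$.

Write $\lambda^*=e^{i\pi}\ol$, and for a family of operators $M$ put
$M^\dagger(\lambda)=M(\lambda^*)^*$. The following identities hold on
$\Lambda_0$, and hence on $\Lambda$:
\begin{gather}
(P-\lambda^2)R(\lambda)=I,\qquad R^\dagger=R,\label{e:basic}\\
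(1-\chi_j)R(\lambda)=R_0(\lambda)\bigl(1-\chi_j+[\Delta,\chi_j]R(\lambda)\bigr).
\label{e:out}
\end{gather}

Define the far field operators $C_j(\lambda):\mch_a\to L^2(\Sph)$ by
\[
C_j(\lambda)u(\omega)=\int e^{i\lambda x\cdot\omega}[\Delta,\chi_j]u\,dx
=-\int u\,[\Delta,\chi_j]e^{i\lambda x\cdot\omega}\,dx .
\]
They are holomorphic and trace class, and they annihilate $\mce(z)$. With
$\mcr h(\omega)=h(-\omega)$, the representation of the scattering matrix
in \cite[Proposition 2.1]{PZ} reads
\begin{equation}\label{e:S}
S(\lambda)=I+c(\lambda)\,C_1(\lambda)R(\lambda)C_2^\dagger(\lambda)\,\mcr ,
\end{equation}
where $c(\lambda)$ is a nonzero constant times a power of $\lambda$. The
only other property of $S$ we need is its unitarity for $\arg\lambda=0$,
which gives $S(\lambda)^{-1}=S(\ol)^*$.

\section{The multiplicity of a pole}\label{s:degree}

Let $M$ be a family of bounded operators between Hilbert spaces,
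meromorphic near $\lambda_0$, with principal part
$\sum_{k=1}^pM_k(\lambda-\lambda_0)^{-k}$ of finite rank. Among the germs
$f$ of holomorphic vector-valued functions at $\lambda_0$, consider those
for which $Mf$ is holomorphic. Let $\delta(M,\lambda_0)$ be the
codimension of this subspace. It does not change if we add a holomorphic
family to $M$, or multiply $M$ on either side by a holomorphic invertible
family.

If $f=\sum f_l(\lambda-\lambda_0)^l$, the coefficient of
$(\lambda-\lambda_0)^{-j-1}$ in $Mf$ is $\sum_lM_{j+l+1}f_l$. Thus
$\delta(M,\lambda_0)$ is the rank of the block Hankel matrix
$(M_{j+l+1})_{0\leq j,l<p}$, where $M_k=0$ for $k>p$. A matrix and its
adjoint have the same rank, so
\begin{equation}\label{e:adj}
\delta(M,\lambda_0)=\delta(M^\dagger,\lambda_0^*)
=\delta\bigl(M(\overline{\,\cdot\,})^*,\ol_0\bigr).
\end{equation}

We set $\mu_S(\lambda_0)=\delta(S,\lambda_0)$. Since $S-I$ is trace class
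and $S^{-1}$ is meromorphic, \cite[Theorems 3.1 and 5.1]{GS} give, near
$\lambda_0$,
\[
S=F_1\Bigl(P_0+\sum_{j=1}^n(\lambda-\lambda_0)^{k_j}P_j\Bigr)F_2,
\qquad \msca(\det S,\lambda_0)=\sum_{j=1}^nk_j .
\]
Here $F_1,F_2$ are holomorphic and invertible, $k_j\in\Z$, and the $P_j$
are disjoint projections with sum $I$, of rank one for $j\geq1$. Hence
$\mu_S(\lambda_0)=\sum\max(0,-k_j)$, and by \eqref{e:adj},
$\mu_S(\ol_0)=\delta(S^{-1},\lambda_0)=\sum\max(0,k_j)$. This gives the
well-known identity
\begin{equation}\label{e:det}
\mu_S(\lambda_0)-\mu_S(\ol_0)=-\msca(\det S,\lambda_0).
\end{equation}

The sum $\sum\max(0,-k_j)$ is the number used as $\mu_{S,\max}$ in
\cite[Lemma 3.3]{CH} and afterwards. It is first introduced there as the
order of the pole of $\det(I+\text{principal part})$. That description
should not be taken literally for a general family: it gives $0$ for
$I+N/(\lambda-\lambda_0)$ with $N\neq0$ nilpotent.

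\section{Comparison of the poles of $R$ and $S$}\label{s:proof}

Fix $\lambda_0$, and let $\Pi$ be the orthogonal projection onto
$\mce=\mce(\lambda_0^2)$. Either $\lambda_0^2$ is real or $\mce=0$, so
$\ol_0$ and $\lambda_0^*$ give the same space $\mce$. By continuation
from $\Lambda_0$, $R\Pi=\Pi R=\Pi/(\lambda_0^2-\lambda^2)$. In
particular $\dim\mce<\infty$. Remove this part of the resolvent by
setting
\[
\widetilde R=R(I-\Pi),\qquad Q=\one_a\widetilde R\,\one_a:\mch_a\to\mch_a .
\]
Then $Q^\dagger=Q$, and $C_1RC_2^\dagger=C_1QC_2^\dagger$ because
$C_1\Pi=0$. The two lemmas below apply equally at $\lambda_0$ and at
$\lambda_0^*$.

\begin{lemma}\label{l:far}
Let $f$ be a holomorphic $\mch_a$-valued germ at $\lambda_0$, and let
$j\in\{1,2\}$. If $C_jQf$ is holomorphic, then so is $Qf$.
\end{lemma}

\begin{proof}
Suppose that $\widetilde Rf$ has a pole, with leading Laurent coefficient
$\varphi\neq0$. Put $g=[\Delta,\chi_j]\varphi$. Taking leading
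coefficients in \eqref{e:basic}, in \eqref{e:out} and in
$\Pi\widetilde R=0$, we get
\[
(P-\lambda_0^2)\varphi=0,\qquad(1-\chi_j)\varphi=R_0(\lambda_0)g,\qquad
\Pi\varphi=0 .
\]
The hypothesis gives $C_j(\lambda_0)\varphi=0$, that is,
$\int e^{i\lambda_0y\cdot\omega}g(y)\,dy=0$ for all $\omega\in\Sph$.

The next step is classical; compare \cite[Lemma 4.6]{CH}. For $|x|>a$,
the function $h(y)=R_0(\lambda_0;x,y)$ is a smooth solution of
$(\Delta+\lambda_0^2)h=0$ in $|y|<|x|$. Its expansion in spherical
harmonics converges in $L^2(|y|<a)$. Each term is a multiple of
$|y|^{1-d/2}J_{l+d/2-1}(\lambda_0|y|)Y_l(y/|y|)$, and hence of
$\int_{\Sph}e^{i\lambda_0y\cdot\omega}Y_l(\omega)\,d\omega$. Therefore
$\varphi(x)=\int hg\,dy=0$.

So $\varphi$ has compact support and $\varphi\in\mce$. Then
$\varphi=\Pi\varphi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:res}
$\delta(Q,\lambda_0)=\rank\Res_{\lambda_0}Q$.
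\end{lemma}

\begin{proof}
Let $u=\widetilde Rf$ with $f$ holomorphic. Since $(P-\lambda^2)u$ is
holomorphic, induction on $k$ gives
\begin{equation}\label{e:chain}
\Res_{\lambda_0}(\lambda^2-\lambda_0^2)^ku=(P-\lambda_0^2)^k\Res_{\lambda_0}u,
\qquad k\geq0 .
\end{equation}
If $\one_av=0$, then $\one_aPv=0$. So if $Qf=\one_au$ has zero residue,
then so does $(\lambda^2-\lambda_0^2)^kQf$ for every $k$, and $Qf$ is
holomorphic.

Let $Q_1,\dots,Q_p$ be the coefficients of the principal part of $Q$. We
have shown that $Qf$ is holomorphic exactly when $\sum_lQ_{l+1}f_l=0$.
Hence $\delta(Q,\lambda_0)=\dim\sum_k\Ran Q_k$. Taking $f$ constant, we
also have $\ker Q_1\subset\ker Q_k$. At $\lambda_0^*$ the coefficients
are $(-1)^kQ_k^*$, so likewise $\ker Q_1^*\subset\ker Q_k^*$. This says
that $\Ran Q_k\subset\Ran Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
Start from \eqref{e:S}, and apply Lemma \ref{l:far} and \eqref{e:adj}
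alternately:
\[
\mu_S(\lambda_0)=\delta(C_1QC_2^\dagger,\lambda_0)
=\delta(QC_2^\dagger,\lambda_0)
=\delta(C_2Q,\lambda_0^*)
=\delta(Q,\lambda_0^*)
=\delta(Q,\lambda_0).
\]
Let $A=\Res_{\lambda_0}\widetilde R$. By Lemma \ref{l:res},
$\mu_S(\lambda_0)=\rank\one_aA\one_a$ for all large $a$, so
$\mu_S(\lambda_0)=\rank A$. Now $\Res_{\lambda_0}R=A-\Pi/(2\lambda_0)$
and $A\Pi=\Pi A=0$. The range of this residue is therefore
$X=\Ran A\oplus\mce$, which proves \eqref{e:exact}.

By \eqref{e:chain}, a power of $P-\lambda_0^2$ annihilates $X$. As $P$ is
self-adjoint, every compactly supported element of $X$ lies in $\mce$.
Thus
\[
\mu_{(1-\chi)R}(\lambda_0)=\dim(1-\chi)X
=\mu_R(\lambda_0)-\dim\{\varphi\in\mce:(1-\chi)\varphi=0\}.
\]
Since $\mce$ is the same for $\lambda_0$ and $\ol_0$, subtraction and
\eqref{e:det} give \eqref{e:diff}.
\end{proof}

\section{Imaginary resonances of potentials of one sign}\label{s:sign}

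Let $b(r)$ be the mean of $\cosh(r\omega_1)$ over $\omega\in\Sph$. Let
$T_\sigma$ be the operator with the real symmetric kernel
$b(\sigma|x-y|)$, and put $G_\sigma=(-\Delta+\sigma^2)^{-1}$. The formula
$H^{(1)}_\nu(e^{i\pi m}z)=(-1)^{m\nu}(H^{(1)}_\nu(z)-2mJ_\nu(z))$, with
$\nu=d/2-1$, applied to the kernel of $R_0$ gives
\begin{equation}\label{e:R0}
R_0(e^{i\pi(m+1/2)}\sigma)=G_\sigma+imc_d\,\sigma^{d-2}T_\sigma,
\qquad c_d\in\R\setminus\{0\}.
\end{equation}

Write $V=\pm W^2$ with $W\geq0$. We use two standard facts. First, by the
resolvent identity and analytic Fredholm theory, $\lambda$ is a resonance
if and only if $I\pm WR_0(\lambda)W$ has a nontrivial null space. The
resonant states are the functions $R_0(\lambda)Wg$ with $g$ in this null
space. Second, for $V\leq0$ the Birman--Schwinger principle says that
$H_V+\sigma^2$ and $I-WG_\sigma W$ have the same number of negative
eigenvalues, and null spaces of the same dimension.

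\subsection{What the real part gives}

\begin{proof}[Proof of Theorem \ref{t:sign}(a) and (b)]
Let $g$ be in the null space at $e^{i\pi(m+1/2)}\sigma$. Pair the
equation with $g$ and take the real part. By \eqref{e:R0},
$\langle(I\pm WG_\sigma W)g,g\rangle=0$. If $V\geq0$, this forces $g=0$.
If $V\leq0$, the min-max principle bounds the dimension of the null space
by the number of nonpositive eigenvalues of $I-WG_\sigma W$.
\end{proof}

The argument in \cite[Section 6]{CH} for $V\leq0$ goes further. It takes
$A+iB$ to be invertible when $A$ and $B$ are self-adjoint and $A$ is
invertible. This fails for indefinite $A$, as
$\left(\begin{smallmatrix}1&i\\i&-1\end{smallmatrix}\right)$ shows. To
prove (c) we use three small wells, which act as point scatterers in the
manner of \cite{AGHH}. One is just deep enough to bind a state, and for
that reason its effective strength has the opposite sign to the others.

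\subsection{A model with three points}

Take $y_0,y_1,y_2\in\R^d$ with $|y_0-y_1|=|y_0-y_2|=1$ and
$|y_1-y_2|=\rho\in(0,2)$. For $\sigma>0$ and $t=(t_0,t_1,t_2)\in\R^3$,
set
\[
B(\sigma)=\bigl(b(\sigma|y_j-y_k|)\bigr)_{j,k=0}^2,\qquad
D(\sigma,t)=\det\bigl(I-i\sigma^{d-2}\diag(t)B(\sigma)\bigr).
\]

\begin{lemma}\label{l:model}
One can choose $\rho$, disjoint compact intervals
$I_1,I_2\subset(0,\infty)$, and a compact set
$K\subset\{t_0<0,\ t_1>0,\ t_2>0\}$ with the following property. If a
continuous function $\widetilde D$ is sufficiently close to $D$,
uniformly on $(I_1\cup I_2)\times K$, then for some $t\in K$ the function
$\widetilde D(\cdot,t)$ has a zero in each of $I_1$ and $I_2$.
\end{lemma}

\begin{proof}
Take $t_0=-(t_1+t_2)$ with $t_1,t_2>0$. Write $p=(t_1+t_2)^2$,
$q=t_1t_2$, $s=\sigma^{d-2}$, $\beta=b(\sigma)$, $\gamma=b(\rho\sigma)>1$
and $h(\sigma)=1+\gamma-2\beta^2$. The matrix $\diag(t)B$ has trace zero,
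and $\det B=(1-\gamma)h$. Expanding the determinant gives
\[
\Re D=1-s^2\bigl(p(\beta^2-1)-q(\gamma^2-1)\bigr),\qquad
\Im D=s^3q\sqrt p\,(\gamma-1)\,h(\sigma).
\]

For $\rho=2$, $h(\sigma)$ is twice the variance of
$\cosh(\sigma\omega_1)$ on $\Sph$, and so is positive. Fix $\rho<2$ so
close to $2$ that $h(1)>0$. Near $0$ we have
$h=(\rho^2-4)\sigma^2/(2d)+O(\sigma^4)<0$. For large $\sigma$ also $h<0$,
because $r^{-1}\log b(r)\to1$. The analytic function $h$ therefore
changes sign at two points $\sigma_1<1<\sigma_2$.

Let a subscript $i$ on $s$ or $\gamma$ denote the value at $\sigma_i$.
There $\beta^2-1=(\gamma_i-1)/2$, so
\[
\xi_i:=\Re D(\sigma_i,t)=1-\frac{p/2-q(\gamma_i+1)}{w_i},\qquad
w_i=\frac1{s_i^2(\gamma_i-1)} .
\]
We have $1<\gamma_1<\gamma_2$ and $w_1>w_2>0$. The affine map
$(p,q)\mapsto\xi=(\xi_1,\xi_2)$ is thus invertible, and $\xi=0$ at
\[
q=\frac{w_1-w_2}{\gamma_2-\gamma_1}>0,\qquad p=2w_1+2q(\gamma_1+1)>4q .
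\]
For small $\alpha>0$, each $\xi\in[-\alpha,\alpha]^2$ then determines
$t=t(\xi)$ continuously, with $t_1>t_2>0$. Let $K$ be the image of this
square.

Choose $I_i$ around $\sigma_i$ so short that $h$ has opposite signs at
its endpoints and $|\Re D(\sigma,t(\xi))-\xi_i|<\alpha$ on
$I_i\times[-\alpha,\alpha]^2$. On the box
$I_1\times I_2\times[-\alpha,\alpha]^2$, with coordinates
$(\sigma',\sigma'',\xi_1,\xi_2)$, consider
\[
\Im D(\sigma',t(\xi)),\quad\Im D(\sigma'',t(\xi)),\quad
\Re D(\sigma',t(\xi)),\quad\Re D(\sigma'',t(\xi)).
\]
The $k$th function has strictly opposite signs on the two faces where the
$k$th coordinate is extreme. This persists for $\widetilde D$. By the
Poincar\'e--Miranda theorem \cite{M}, continuous functions with this
property have a common zero.
\end{proof}

\subsection{Construction of the potential}

\begin{proof}[Proof of Theorem \ref{t:sign}(c)]
Let $\mathbb B$ be the unit ball of $\R^d$, $d\geq4$, and let $G$ be the
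operator on $L^2(\mathbb B)$ whose kernel is the Newtonian kernel $G_0$.
It is compact and self-adjoint. Its kernel is positive, so its largest
eigenvalue $g_1$ is simple and has a positive eigenfunction. Put
\[
\tau(\kappa)=\langle(\kappa^{-1}-G)^{-1}1,1\rangle .
\]
By the spectral theorem, $\tau$ increases from $0$ to $\infty$ on
$(0,1/g_1)$, where $\kappa^{-1}-G$ is positive. It increases from
$-\infty$ on a short interval $(1/g_1,\kappa_*]$, where $\kappa^{-1}-G$
is invertible and has exactly one negative eigenvalue.

Fix $\eta>0$ so small that $t_0/\eta<\tau(\kappa_*)$ on $K$. The
equations $\eta\tau(\kappa_j)=t_j$ then define continuous functions of
$t\in K$, with $\kappa_0\in(1/g_1,\kappa_*)$ and
$\kappa_1,\kappa_2\in(0,1/g_1)$. The operator
$L=\bigoplus_j(\kappa_j^{-1}-G)$ on $L^2(\mathbb B)^3$ has exactly one
negative eigenvalue, and $L^{-1}$ is bounded uniformly for $t\in K$.

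By \eqref{e:R0}, complex conjugation exchanges the null spaces for $m$
and $-m$. We may therefore assume $mc_d>0$. Define $\epsilon$ by
$mc_d\epsilon^{d-2}=\eta$, so that $\epsilon\to0$ as $|m|\to\infty$, and
let
\[
V=-\epsilon^{-2}\sum_{j=0}^2\kappa_j\one_{\{|x-y_j|<\epsilon\}} .
\]
On $L^2(\supp V)$ we have $I-WR_0W=W(|V|^{-1}-R_0)W$, with $W$
invertible. Identify this space with $L^2(\mathbb B)^3$ by
$f\mapsto(f(y_j+\epsilon\,\cdot))_j$. Then $\epsilon^{-2}|V|^{-1}$
becomes $\bigoplus\kappa_j^{-1}$, and $\epsilon^{-2}R_0$ becomes the
matrix of operators with kernels
$\epsilon^{d-2}R_0(\lambda;y_j+\epsilon x,y_k+\epsilon x')$.

Consider first the term $G_\sigma$ in \eqref{e:R0}. Its diagonal kernels
are $G_{\epsilon\sigma}(x-x')$, which increase to $G_0(x-x')$ as
$\epsilon\to0$. Its off-diagonal kernels are $O(\epsilon^{d-2})$. By
Schur's test,
\[
\epsilon^{-2}(|V|^{-1}-G_\sigma)\longrightarrow L
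\]
in norm, uniformly for $t\in K$ and $0<\sigma\leq\max I_2$. For small
$\epsilon$, $H_V$ thus has exactly one eigenvalue below $-\sigma^2$ for
every such $\sigma$. Hence $N_V=1$ for all $t\in K$.

The kernels coming from the second term in \eqref{e:R0} converge
uniformly to the constants $i\eta\sigma^{d-2}b(\sigma|y_j-y_k|)$. Let
$J:\C^3\to L^2(\mathbb B)^3$ be the inclusion of the constant functions.
Then
\[
\epsilon^{-2}\bigl(|V|^{-1}-R_0(e^{i\pi(m+1/2)}\sigma)\bigr)
=L_\epsilon-i\eta\sigma^{d-2}JB(\sigma)J^*,
\]
where $L_\epsilon$ is norm continuous in $(\sigma,t)$ and
$L_\epsilon\to L$ uniformly on $(I_1\cup I_2)\times K$. For small
$\epsilon$, this operator has a nontrivial null space exactly when
\[
\widetilde D(\sigma,t)
=\det\bigl(I-i\eta\sigma^{d-2}J^*L_\epsilon^{-1}JB(\sigma)\bigr)
\]
vanishes. Since $\eta J^*L^{-1}J=\diag(t)$, we have $\widetilde D\to D$
uniformly. For large $|m|$, Lemma \ref{l:model} gives $t\in K$,
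$\sigma'\in I_1$ and $\sigma''\in I_2$ such that $e^{i\pi(m+1/2)}\sigma'$
and $e^{i\pi(m+1/2)}\sigma''$ are both resonances of $H_V$.
\end{proof}

\end{document}
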